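# THE NUMBER OF VASSILIEV INVARIANTS OF SMALL GENUS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

We prove that the primitive Vassiliev invariants of order $n$ and genus at most $\gamma$ form a space of dimension at most
$$\exp\bigl(C_\varepsilon\, n^{1/2+\varepsilon}\sqrt{\gamma+1}\,\bigr).$$
The genus is defined for an arbitrary weight system. Like the genus of a surface, it counts disjoint cycles which together do not separate. Informally, the genus expansion of $gl_N$ has a counterpart for all Vassiliev invariants, and its first terms grow with the same exponent $n^{1/2}$ as the invariants coming from $gl_N$.

The growth of the number of Vassiliev invariants is an old open question (see [Oh], Problem 2.12). The published lower bounds are of the form $e^{c\sqrt n}$, and the published upper bounds are factorial. We do not settle the question in full. We obtain subexponential growth for genus up to $n^{1-\eta}$, with any $\eta>0$, and the correct exponent for genus $n^{o(1)}$.

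The proof uses no Lie algebras. The argument which forces a weight system of small genus to behave like a planar one is very simple: a binary form cannot have more roots than its degree.

### 0.1. Content of the paper

Section 1: the definition of the genus, the main theorem, and examples which give the lower bound.

Section 2: diagrams in which several cycles are frozen, and the level of a weight system.

Section 3: a cycle with the least possible number of legs can be moved through the diagram.

Section 4: three such cycles produce a standard piece, which can be removed.

Section 5: every large diagram can be rewritten so that it contains a short non-separating cycle.

Section 6: the proof of the upper bound.

### 0.2. What remains open

The genus of a weight system of degree $n$ can be proportional to $n$, and in that range our bound is useless. The argument of section 4 needs at least one leg on each cycle, and we have no substitute for it when there are many cycles without legs. The theorem shows that exponential growth, if it takes place, is entirely due to diagrams with $n^{1-o(1)}$ disjoint cycles of this kind.

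## 1. Weight systems and their genus

### 1.1. Diagrams

A *diagram* is a finite connected graph with vertices of valence 1 and 3, with a cyclic order of half-edges at each trivalent vertex. Edges ending at univalent vertices are called *legs*. A diagram with first Betti number $g$ (the number of loops) and with $u$ legs has degree $n=g+u-1$.

A *weight system* is a $\mathbf Q$-valued function on diagrams which satisfies the AS and IHX relations. Let $\mathcal W_n$ be the space of weight systems on diagrams of degree $n$ with $u\ge1$. For $n\ge2$ it is isomorphic to the space of primitive Vassiliev invariants of order $n$ modulo those of lower order ([Ko], [BN]). It is a direct sum over the pairs $(g,u)$.

A diagram with two legs at one vertex vanishes by AS, and we will ignore such diagrams. Thus for $g\ge2$ a diagram is a cubic graph, its *skeleton*, with legs attached to the edges. Up to sign, only the number of legs on each edge matters.

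### 1.2. Known estimates

The dimension of $\mathcal W_n$ is known for $n\le12$ [Kn]. Kontsevich [Ko] indicated, and Dasbach [Da] proved, that it grows faster than $e^{c\sqrt n}$ for every $c<\pi\sqrt{2/3}$. Broadhurst [Br] proposed formulas which predict exponential growth.

The upper bound $(n-1)!$ of Chmutov and Duzhin [CD] was improved several times, down to Zagier's $O\bigl(n!\sqrt n\,(6/\pi^2)^n\bigr)$ [Za]. See [CDM] for the history.

### 1.3. The main theorem

A *cycle* is a circle embedded in a diagram.

**Definition.** *A family of handles in a diagram is a family of disjoint cycles, with no legs attached to them, whose union has connected complement. A weight system has genus at most $\gamma$ if it vanishes on all diagrams with a family of $\gamma+1$ handles.*

The complement is taken in the sense of topological spaces. For example, a chord of a cycle is a component of the complement. We denote by $\mathcal W_n^\gamma\subset\mathcal W_n$ the subspace of weight systems of genus at most $\gamma$. These subspaces form an increasing filtration with $\mathcal W_n^n=\mathcal W_n$.

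**Theorem.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that for all $n\ge2$ and $\gamma\ge0$*
$$\dim\mathcal W_n^\gamma\le\exp\bigl(C_\varepsilon\,n^{1/2+\varepsilon}\sqrt{\gamma+1}\,\bigr).$$
*On the other hand, $\log\dim\mathcal W_n^0\ge\bigl(\pi\sqrt{2/3}-o(1)\bigr)\sqrt n$.*

**Corollary.** *If $\gamma=n^{o(1)}$, then $\log\dim\mathcal W_n^\gamma=n^{1/2+o(1)}$. If $\gamma\le n^{1-\eta}$ with fixed $0<\eta\le1$, then $\dim\mathcal W_n^\gamma\le\exp(n^{1-\eta/3})$ for large $n$.*

The number of loops is not restricted here. Even for $\gamma=0$ a direct count of diagrams gives only a factorial bound, since any cubic graph with a leg on each edge has no handles.

### 1.4. Examples, and the lower bound

The following weight systems come from $gl_N$, through the marked surfaces of Bar-Natan [BN]. We write them with polynomials, as in [MO] and [Ku].

Let $D$ be a diagram with skeleton $\Gamma$. The cyclic order at the base of a leg orients the underlying edge of $\Gamma$. So the legs give classes $e_1,\dots,e_u\in H^1(\Gamma,\mathbf Q)$.

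A choice $s$ of cyclic orders at the vertices of $\Gamma$ embeds $\Gamma$ in a closed oriented surface. Put $\operatorname{sgn}(s)=(-1)^k$, where $k$ is the number of vertices at which $s$ differs from the orders of $D$. If the surface has genus $\gamma$, it has $b=g+1-2\gamma$ faces. Their boundaries $\beta_1,\dots,\beta_b$ are linear functions on $H^1(\Gamma,\mathbf Q)$. For a homogeneous symmetric polynomial $f$ of degree $u$ in $b$ variables, set
$$W_f(D)=\sum_{s\text{ of genus }\gamma}\operatorname{sgn}(s)\,\partial_{e_1}\cdots\partial_{e_u}f(\beta_1,\dots,\beta_b).$$

This is a weight system. The IHX relations which involve a leg hold already in $H^1(\Gamma,\mathbf Q)$. In an IHX relation on the skeleton, each cyclic order of the four outer half-edges occurs twice, with opposite signs.

Suppose that $f$ is divisible by the product of all variables. Then $W_f$ has genus at most $\gamma$. Indeed, $\gamma+1$ disjoint circles separate the surface. If they are handles, the rest of $\Gamma$ lies in one component, so one of the circles bounds a face. The corresponding $\beta_i$ divides $f$ and is killed by all the $\partial_{e_j}$.

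**Proof of the lower bound:** we follow the idea of [Ko] and [Da]. Take $\gamma=0$, $g\ge4$ and $u$ even, and let $\Gamma$ be the prism with $g$ loops. By Whitney's theorem it has exactly two planar choices $s$, which are mirror images. They contribute equally, and the only relation between the $\beta_i$ is $\sum\beta_i=0$. Hence $f\mapsto W_f$ is injective on the degree $u$ part of $\sigma_{g+1}\mathbf Q[\sigma_2,\dots,\sigma_{g+1}]$, where the $\sigma_i$ are the elementary symmetric polynomials.

The dimension of this space is the number of partitions of $k=n-2g$ into parts from $\{2,\dots,g+1\}$. Choose $g\sim n^{2/3}$ with $u=n+1-g$ even. At least $p(k)/(k+1)$ partitions of $k$ have no part 1, and at most $k\,p(k-g)$ have a part greater than $g+1$. The Hardy–Ramanujan formula for $p(k)$ finishes the proof. *Q.E.D.*

## 2. Diagrams with frozen cycles

From now on diagrams without legs are also allowed.

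### 2.1. Pieces and invariance

A *piece* of a diagram is a connected subgraph without univalent vertices, taken together with the legs attached to it. The other half-edges which leave it are called *arms*. A marked point inside an edge is also regarded as a piece, with two arms. The *complement* of several disjoint pieces is what remains after removing them and their legs. Arms belong to the complement.

Let $E$ be a graph with a piece $Y$ and with one free end $z$. For an arm or a leg $y$ of $Y$, denote by $E_y$ the result of attaching $z$ to $y$ next to $Y$. The new vertex has the cyclic order (towards $Y$, $z$, away from $Y$). We have the standard identity
$$\sum_{y\text{ an arm}}E_y+\sum_{y\text{ a leg}}E_y=0.\tag{1}$$
It is the sum of IHX relations over the vertices of $Y$, the terms on inner edges cancelling by AS. If $z$ is itself a leg, the second sum vanishes. Thus a leg can always be moved from one arm of a piece to the other arms.

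### 2.2. Boxes

A *box* is a cycle with some legs and with at least two arms, possibly extended along each arm by a segment carrying legs.

Fix $g$, $u$ and a list $\Sigma$ of boxes, with $B$ arms in total. A *$\Sigma$-diagram* is a diagram with $g$ loops, $u$ legs and marked disjoint copies of these boxes, such that their complement $G$ is connected. The first Betti number of $G$ is
$$\rho=g-B.$$
We will always have $\rho\ge2$. A piece in $G$ is *non-separating* if the complement of this piece and of the boxes is connected.

**Definition.** *A $\Sigma$-system is a function on $\Sigma$-diagrams which satisfies AS at the vertices of $G$, and IHX at the edges with both ends in $G$. It is saturated if it vanishes whenever a leg is attached to an arm immediately outside a box.*

**Lemma.** *A saturated system vanishes if a leg is attached to a bridge of $G$.*

**Proof:** apply (1) to the part of $G$ on one side of the bridge. The leg moves to the arms of the boxes. *Q.E.D.*

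Let $W$ be a saturated $\Sigma$-system which is non-zero on a diagram with a non-separating cycle $Z$ having at least two arms. Add $Z$ to the list of boxes. The restriction of $W$ is a non-zero system for the new list. Extend $Z$ along its arms by the largest total number of legs for which the restriction remains non-zero. The result is saturated. We call this operation *freezing* $Z$.

### 2.3. The level

Fix a real number $0<\delta\le1$ and an integer $M\ge1$. Put
$$q=3^{1/\delta},\qquad K=10M^{1+\delta}/\delta,\qquad L(0)=3K,\qquad L(m)=Km^{-\delta}\quad(1\le m\le M).$$
For $1\le m\le M$ this function satisfies
$$L(m)\ge10M,\qquad L(m-1)\ge L(m)+10,\qquad L(d)\ge3L(m)\ \text{ for }0\le d\le m/q.$$

**Definition.** *A non-separating cycle with $m$ legs and $N$ arms is admissible if $m\le M$ and $2\le N\le L(m)$. The level of a $\Sigma$-system is the least $m$ such that the system is non-zero on a diagram containing an admissible cycle with $m$ legs. If there is no such $m$, the level is infinite.*

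In sections 3 and 4, $W$ is a saturated $\Sigma$-system of finite level $m\ge1$. By the properties of $L$, it vanishes on every diagram which contains a non-separating cycle of one of the following kinds:

V1) with fewer than $m$ legs, and with between $2$ and $L(m)+10$ arms;

V2) with at most $m/q$ legs, and with between $2$ and $3L(m)$ arms.

We call a non-separating cycle *tight* if it has exactly $m$ legs and between $2$ and $L(m)+10$ arms. The legs of a tight cycle can be moved along it without changing the value of $W$. Indeed, the correction term for passing an arm has the leg on that arm, and it vanishes by V1.

## 3. Moving cycles

Denote by $A_m$ the following piece. Draw a circle with a diameter in the plane. Attach to each semicircle one arm and $m$ legs, pointing outwards, so that the picture is invariant under rotation by $\pi$. The cyclic orders are those of the plane.

### 3.1. Passing an edge through a piece

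**Lemma.** *Let $Y$ be either $A_m$, or a cycle with $m$ legs and between $2$ and $L(m)$ arms. Let $E$ be a graph containing the boxes $\Sigma$, the piece $Y$ and a free end $z$. Suppose that the complement of $\Sigma$ and $Y$ has one component containing all arms of $Y$, and at most one other component, which contains $z$. Then*
$$\sum_{y\text{ an arm of }Y}W(E_y)=0.$$

**Proof:** by (1) it suffices to show that $W(E_y)=0$ when $y$ is a leg of $Y$. In this diagram $z$ has become a new arm of $Y$, and the leg has moved onto this arm.

If $z$ belongs to the second component, then the leg sits on a bridge of $G$, and the lemma from 2.2 applies.

Otherwise the complement is connected. If $Y$ is a cycle, it is now a non-separating cycle with $m-1$ legs, and V1 applies. If $Y=A_m$, we use the cycle formed by the diameter and the semicircle which lost a leg. It is non-separating because the other semicircle has an arm. *Q.E.D.*

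### 3.2. Bringing two pieces together

Consider diagrams with several marked disjoint pieces whose complement is connected. Let $X$ and $Y$ be two of these pieces, let $a$ be an arm of $X$, and assume that $Y$ has at least two arms.

We say that $a$ *meets* $Y$ if $a$ and an arm of $Y$ end at the same vertex $v$, and the complement stays connected after removing these two edges and $v$.

**Lemma.** *Let $F$ be a non-zero function on such diagrams, satisfying AS and IHX in the complement. Suppose that $\sum_yF(E_y)=0$, the sum being over the arms of $Y$, whenever the complement in $E$ has one component containing $a$ and all arms of $Y$, and at most one other component, which contains $z$. Then $F$ is non-zero on a diagram in which $a$ meets $Y$.*

**Proof:** cut some edges of the complement so that it becomes a tree. Its ends are arms, legs and halves of the cut edges. Choose an arm $y_1$ of $Y$, and regard the tree as a Lie monomial with root $a$. By AS and IHX it is a combination of monomials
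$$[w_1,[w_2,\dots,[w_k,y_1]\dots]].$$
We allow each $w_i$ to be either a single arm of $Y$, or a tree containing no arms of $Y$. At least one $w_i$ is an arm of $Y$.

Among such monomials with $F\ne0$, take one with the least number $j$ of branches before the first arm of $Y$. Suppose that $j>0$. By the Jacobi identity, the monomial is the sum of the terms in which $w_1$ is bracketed with one of $w_2,\dots,w_k,y_1$.

The terms in which $w_1$ is bracketed with an arm of $Y$ form a sum $\sum_yE_y$, with $z$ the root of $w_1$. This sum is killed by $F$. Each remaining term has $j-1$ branches before the first arm of $Y$, and is killed by the choice of $j$. This is a contradiction. Hence $j=0$, which means that $a$ meets $Y$. *Q.E.D.*

By 3.1, the hypothesis holds for $F=W$ when $Y$ is as in 3.1 and the marked pieces include the boxes. Here $X$ may or may not be one of the boxes.

### 3.3. Insertion of $A_m$

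The next construction is modelled on the action of Vogel's algebra [Vo]. Vogel inserts pieces without legs. Our piece has legs, and the assumption on the level compensates for this.

**Lemma.** *Let $D$ be a $\Sigma$-diagram with $g-2$ loops and $u-2m$ legs, whose complement $G$ has first Betti number at least $2$. Insert $A_m$ into an edge $e$ lying on a cycle of $G$. The value of $W$ on the result does not depend on $e$. It defines a saturated $\Sigma$-system, which we denote by $W\circ A_m$.*

**Proof:** first consider diagrams with marked points $X$, $Y$ on two edges, such that $G$ stays connected when it is cut at both points. Let $F$ be the difference of the values of $W$ for the insertions at $Y$ and at $X$.

The function $F$ satisfies the hypothesis of 3.2. For the first insertion this is 3.1, and for the second it is AS. So it suffices to check that $F=0$ when an arm of $X$ meets $Y$ at a vertex $v$. Apply 3.1, taking the third edge at $v$ as $z$. It moves $A_m$ from one side of $v$ to the other. Thus $F=0$.

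If two edges $e,e'$ lying on cycles together disconnect $G$, take an edge $e''$ on a cycle which avoids $e$. This cycle also avoids $e'$, so we can compare both $e$ and $e'$ with $e''$.

Finally, for the three terms of an IHX relation we can use a common edge $e$ different from the middle edge. Saturation is clear. *Q.E.D.*

## 4. Theta-subgraphs

A *theta* is a piece consisting of two vertices joined by three arcs. The arcs may carry legs and arms. Suppose that a theta is non-separating. Then the cycle formed by two of its arcs is non-separating as soon as the third arc has an arm.

### 4.1. Three roots of a binary form

**Lemma.** *Fix a skeleton, the boxes, and a theta in $G$ with cycles $Z_1,Z_2,Z_3$. Suppose that for each $i$ the system $W$ vanishes whenever $Z_i$ has fewer than $k_i$ legs, where $k_i\ge1$. Then $W$ vanishes whenever the theta has fewer than $k_1+k_2+k_3$ legs.*

**Proof:** we use induction on the number $h$ of legs on the theta. The case $h<\max k_i$ is trivial.

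Fix the legs outside the theta. By the induction hypothesis, legs can be moved along the arcs past the arms. Let $x_i$ stand for a leg on the arc opposite to $Z_i$. Then $W$ gives a linear functional on the degree $h$ part of
$$\mathbf Q[x_1,x_2,x_3]/(x_1+x_2+x_3).$$
Such a functional is a binary form $\varphi$ of degree $h$. The $x_i$ act on it as derivatives along three pairwise non-proportional vectors.

The assumption on $Z_i$ says that $x_i^{h-k_i+1}\varphi=0$. In other words, $\varphi$ has a root of multiplicity at least $k_i$ in the $i$-th direction. Since $k_1+k_2+k_3>h$, we get $\varphi=0$. *Q.E.D.*

### 4.2. Sliding an arm

**Lemma.** *Consider a non-separating theta with arcs $\alpha,\beta,\mu$ such that*

*1) $\mu$ has no legs and no arms,*

*2) $\alpha$ has $m$ legs and $p$ arms, where $2\le p\le L(m)+1$,*

*3) $\beta$ has $m+d$ legs and $r$ arms, where $0\le d\le m/q$ and $1\le r\le L(m)+1$.*

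*Then the first arm of $\alpha$, counted from either end, can be moved through that end onto $\beta$ without changing $W$, up to sign.*

**Proof:** the cycle $\alpha\cup\mu$ is tight, so we can move the legs along $\alpha$ out of the way. By IHX the diagram is a signed sum of two diagrams, with the arm on $\beta$ and on $\mu$ respectively.

In the second diagram all three arcs have arms, so all three cycles are non-separating. The cycles $\alpha\cup\mu$ and $\beta\cup\mu$ have $p+2$ and $r+3$ arms. By V1 we can take $k=m$ for both of them. The cycle $\alpha\cup\beta$ has $p+r+1\le3L(m)$ arms. By V2 we can take $k=d+1$ for it.

The theta has only $2m+d$ legs, so $W$ vanishes on the second diagram by 4.1. *Q.E.D.*

### 4.3. Fusion

Suppose that an arm $a$ of a piece $X$ meets a cycle $Y$ at a vertex $v$, and that neither piece is a box. Use IHX to move the third edge at $v$ onto $Y$. Then apply IHX to the edge joining $X$ and $Y$.

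In each resulting term, $Y$ has been opened into an arc with the same numbers of legs and arms as before. The ends of this arc are attached to $X$ at two neighbouring points, in place of $a$. There are no legs or arms between these points, and the complement of the enlarged piece is connected. We call this operation *fusion*.

If $X$ is a cycle with $N$ arms, fusion gives a theta. Its arc $\alpha$ comes from $X$ and has $N-1$ arms, its arc $\beta$ comes from $Y$, and its arc $\mu$ is bare.

### 4.4. Three cycles

**Lemma.** *Let $\rho\ge4$. Suppose that $W$ is non-zero on a diagram with three disjoint cycles $X_1,X_2,X_3$ in $G$, each having $m$ legs and two or three arms, such that the complement of these cycles and of the boxes is connected. Then $W\circ A_m\ne0$.*

**Proof:** at each step we pass to a term on which $W$ is non-zero.

*Step 1.* By 3.2, with all three cycles marked, we may assume that an arm of $X_1$ meets $X_2$. Fusion gives a theta $\Theta$ with arcs $\alpha,\beta,\mu$. By 4.2 we may assume that $\alpha$ has exactly one arm. Then $\beta$ has at most four arms, and each of $\alpha,\beta$ has $m$ legs.

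*Step 2.* By 3.2, with $\Theta$ and $X_3$ marked, we may assume that an arm of $\beta$ meets $X_3$. After fusion, $X_3$ becomes an arc $\beta'$ with $m$ legs and at least two arms. It is attached at the ends of a bare segment $\mu'$ of $\beta$.

Let $\alpha'$ be the rest of the cycle $\beta\cup\mu$. Then $\alpha',\beta',\mu'$ form a second theta. It is non-separating because $\alpha$ has an arm. The arms of $\alpha'$ are the two ends of $\alpha$ and the remaining arms of $\beta$.

Using 4.2 for the second theta, slide all the remaining arms of $\beta$ onto $\beta'$. The cycle $\beta\cup\mu$ is tight, so we may keep its legs on $\beta$. Now $\Theta$ is still non-separating, but it has only three arms. One is on $\alpha$, and the other two, say $b$ and $c$, are the ends of $\beta'$.

*Step 3.* Denote this diagram by $D(b,c)$. Draw $\Theta$ in the plane with $\mu$ as a diameter and with all arms and legs pointing outwards. The reflection which exchanges the ends of $\mu$ reverses the order of $b$ and $c$. It also reverses the cyclic orders at $2m+5$ vertices. The positions of the legs on $\alpha$ and on $\beta$ do not matter, since $\alpha\cup\mu$ and $\beta\cup\mu$ are tight. Therefore
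$$W(D(b,c))=-W(D(c,b)).$$

By IHX, the difference $D(b,c)-D(c,b)$ is the diagram in which $b$ and $c$ join into a single arm of $\beta$. So $W$ is non-zero on this diagram. It contains a non-separating copy of $A_m$, and hence $W\circ A_m\ne0$. *Q.E.D.*

## 5. Existence of admissible cycles

**Theorem.** *There is an absolute constant $C_0$ with the following property. Let $g+u-1\le n$, where $n\ge2$. If a non-zero $\Sigma$-system has infinite level, then*
$$\rho\le C_0\,(n/M+B+1)\log n.$$

The proof occupies the rest of this section.

### 5.1. Removing small cuts

Delete all pendant trees from $G$, including legs and arms of boxes, and suppress the bivalent vertices. We get a cubic graph with $\rho$ loops, which we call the *core*. The following reduction is in the spirit of [CGV].

**Lemma.** *A non-zero $\Sigma$-system is non-zero on a diagram with 3-edge-connected core.*

**Proof:** let $e$ be an edge of the core which is not a loop. By IHX we can move all pendant trees off $e$ and then apply IHX at $e$. The diagram becomes a combination of diagrams whose cores are the two flips at $e$. Cuts not containing $e$ are the same before and after a flip. Denote the new edge by $e'$.

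If the core has a bridge, choose a bridge $e$ which cuts off a bridgeless part. The two other half-edges at its end in this part lie on a common cycle. After either flip this cycle passes through $e'$. So the number of bridges decreases.

Suppose that there are no bridges, but $e$ belongs to a cut $\{e,f\}$. On each side of the cut there is a cycle through the end of $e$, since otherwise one of the edges at that end would be a bridge. After either flip these two cycles give two edge-disjoint paths between the ends of $e'$, both avoiding $e'$. So $e'$ lies in no cut of size at most two, and the number of such cuts decreases. *Q.E.D.*

### 5.2. A lemma on weighted graphs

**Lemma.** *Let $H$ be a 3-edge-connected cubic graph containing $s>18$ disjoint cycles. Give its edges non-negative weights with sum $\omega$. Then $H$ has a cycle with connected complement and with weight at most $36\,\omega/s$.*

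**Proof:** choose a spanning tree which contains all but one edge of each of the $s$ cycles, and mark one vertex on each cycle. The tree has valence at most 3. So by deleting edges we can split it into subtrees with between 6 and 18 marked vertices each.

There are $t\ge s/18>1$ subtrees, and they form the vertices of a tree. More than half of them have at most two neighbours in this tree. Among those, choose one with vertex set $R$ such that the edges of $H$ inside $R$ have total weight at most $2\omega/t\le36\,\omega/s$. At most two of the cycles marked in $R$ leave $R$. So $R$ contains four of our cycles.

We claim that there is a connected subgraph $T$ which contains all vertices outside $R$ and misses some cycle.

The vertices outside $R$ are spanned by one or two trees. If there is one tree, take it as $T$. If there are two, Menger's theorem gives three edge-disjoint paths between them with interior vertices in $R$. The interiors are disjoint because $H$ is cubic. If one of the paths misses one of the four cycles, add that path to the two trees.

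Otherwise each of the four cycles contains an arc which joins two different paths and has no interior vertex on any path. Two of these arcs join the same pair of paths. Together with segments of this pair they form a cycle in $R$ missing the third path. Add the third path to the two trees. This proves the claim.

We finish with an argument which goes back to Tutte ([Tu], see also [TT]). Among the cycles disjoint from $T$, choose $Z$ for which the component $T'$ of the complement containing $T$ has the most vertices.

Suppose that the complement has another component. Since $H$ has no bridges, it is attached to $Z$ at two vertices $x,y$ at least. The component $T'$ is attached at some vertex $z$, and $z\ne x,y$ because $H$ is cubic. Replace the arc of $Z$ from $x$ to $y$ through $z$ by a path through the other component. This enlarges $T'$, which is a contradiction.

Thus $Z$ has connected complement, and it lies inside $R$. *Q.E.D.*

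### 5.3. Proof of the theorem

Take a diagram as in 5.1, and let $H$ be its core. A lemma of Erdős and Pósa says that a cubic graph with $v$ vertices contains at least $c\,v/\log v$ disjoint cycles, for an absolute $c>0$ (see [Di], Lemma 2.3.1). So $H$ has $s\ge c'\rho/\log n$ disjoint cycles.

Give an edge of $H$ the weight 1, plus the number of legs on it, plus $M+1$ for each pendant tree on it which contains an arm of a box. The total weight is at most $3(n+1)+2MB$.

If the inequality of the theorem fails for a sufficiently large $C_0$, then 5.2 gives a cycle of weight at most $M$ with connected complement in $H$. It carries no pendant trees except legs, so it is non-separating. It has at most $M$ legs and between $2$ and $M$ arms. Hence it is admissible, and the level is finite. *Q.E.D.*

## 6. Proof of the upper bound

We may assume that $\gamma\le n$. Diagrams with $g\le1$ contribute at most 1 to the dimension. Let $W_0\ne0$ be a weight system of genus at most $\gamma$, with fixed $g\ge2$ and $u=n+1-g$. We will show that it is non-zero on a diagram from a small set which does not depend on $W_0$. Constants denoted by $C$ depend only on $\delta$.

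### 6.1. The procedure

Start with the empty list $\Sigma$ and $W=W_0$. As long as $\rho\ge L(0)+4$ and the level $m$ of $W$ is finite, perform one of the following steps.

1) If $m\ge1$ and $W\circ A_m\ne0$, replace $W$ by $W\circ A_m$.

2) Otherwise consider all admissible cycles with $m$ legs in diagrams on which $W$ is non-zero. Choose one with the least number of arms, and freeze it.

Each step decreases $\rho$ and keeps $\rho\ge2$. The system remains non-zero and saturated.

A value of a later system is a value of any earlier one. To obtain it, we insert the removed pieces $A_k$ and forget the boxes frozen in between. By 3.3 all these pieces can be inserted in a row into any one edge lying on a cycle of the later complement.

In particular, if the later diagram has a non-separating cycle with at least two arms, we can insert them into one of these arms. The cycle stays non-separating and keeps its numbers of legs and arms. It follows that the level never decreases.

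### 6.2. The number of arms of frozen cycles

Let $X_1,X_2,\dots$ be the frozen cycles, in order. Denote by $m_i$ and $N_i$ the numbers of legs and arms of $X_i$. We do not count the legs added along the arms. The sequence $m_i$ is non-decreasing.

The cycles with $m_i=0$ form a family of handles in a diagram on which $W_0\ne0$. So there are at most $\gamma$ of them. This is the only place where the genus is used.

**Lemma.** *If $m_i\ge1$ and $m_{i+1}\le(1+1/q)\,m_i$, then $N_i\le3$.*

**Proof:** let $W$ and $W'$ be the systems just before the freezing of $X_i$ and of $X_{i+1}$. Apply 3.2 to $W'$, taking the box of $X_i$ as $X$ and the cycle $X_{i+1}$ as $Y$. We get a diagram on which $W'\ne0$ and in which an arm of the box meets $X_{i+1}$.

Insert the pieces removed between the two freezings into another arm of $X_{i+1}$. This gives a diagram on which $W\ne0$, and in which $X_i$ is no longer a box. The arm of $X_i$ which leads to $X_{i+1}$ may carry legs. By (1) we move them to the other arms of $X_i$.

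Now apply fusion. We get a non-separating theta with bare arc $\mu$. Its arc $\alpha$ has $m_i$ legs and $N_i-1$ arms. Its arc $\beta$ has $m_{i+1}$ legs and $N_{i+1}\le L(m_i)$ arms.

If $N_i\ge4$, we can apply 4.2 twice. Then $\alpha\cup\mu$ is an admissible cycle with $m_i$ legs and $N_i-1$ arms, in a diagram on which $W\ne0$. This contradicts the choice of $X_i$. *Q.E.D.*

**Lemma.** *Each positive integer occurs at most three times among the $m_i$.*

**Proof:** suppose that $m_i=m_{i+1}=m_{i+2}=m_{i+3}=m\ge1$. By the previous lemma $N_i,N_{i+1},N_{i+2}\le3$.

Let $W$ be the system just before the freezing of $X_i$. By 6.1 it is non-zero on a diagram in which $X_i,X_{i+1},X_{i+2}$ satisfy the hypothesis of 4.4. Hence $W\circ A_m\ne0$, and the procedure would have performed step 1 instead of freezing $X_i$. *Q.E.D.*

Thus at most $3M$ frozen cycles have legs. If one of them has more than three arms, then either it is the last one or $m_{i+1}>(1+1/q)\,m_i$. This happens at most $C\log(2M)$ times. Every frozen cycle has at most $3K$ arms. Therefore, at the end of the procedure,
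$$B\le9M+C\,(\gamma+\log 2M)\,M^{1+\delta}.$$

### 6.3. Counting

Put $M=\bigl\lceil\sqrt{n/(\gamma+1)}\,\bigr\rceil$. When the procedure stops, either $\rho<L(0)+4$, or the level is infinite and the theorem of section 5 applies. In both cases the final system is non-zero on a diagram whose number of loops satisfies
$$\rho+B\le g_*:=C\,n^{1/2+\delta/2}\sqrt{\gamma+1}\,\log^2n.$$

By 6.1, the weight system $W_0$ is non-zero on a diagram obtained as follows:

1) take a diagram with at most $\min(g_*,n)$ loops and at most $n$ legs, and choose an edge in it;

2) insert into this edge a chain $A_{k_1},\dots,A_{k_r}$, where $1\le k_1\le\dots\le k_r$ and $\sum k_j\le n$.

Up to sign, the first choice is given by a cubic graph with at most $3g_*$ edges, the numbers of legs on its edges, and one marked edge of the diagram. There are at most $n^{Cg_*}$ possibilities. The second choice is a partition of a number not exceeding $n$, and there are at most $e^{C\sqrt n}$ possibilities.

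The space $\mathcal W_n^\gamma$ is the direct sum of its components with fixed $(g,u)$. We have shown that a non-zero element of a component with $g\ge2$ cannot vanish on all the diagrams just described. Hence
$$\log\dim\mathcal W_n^\gamma\le C\,n^{1/2+\delta/2}\sqrt{\gamma+1}\,\log^3n.$$
Taking $\delta=\min(\varepsilon,1)$, we obtain the theorem from 1.3. *Q.E.D.*
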